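\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\BB}{\mathfrak{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\title{\bf A Short Proof of Absolutely Continuous Spectrum for the Quasi-periodic Schr\"odinger Operator in Exponential Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Yuan showed that the quasi-periodic Schr\"odinger operator $H_{\lambda v,\alpha,\theta}$ has purely absolutely continuous spectrum for every phase when $0<\beta(\alpha)<\infty$, the potential $v$ is analytic in a strip $|\Im x|<C\beta$, and $\lambda$ is small. We give a short self-contained proof, valid for any $C>4/\pi$ and also for $\beta(\alpha)=0$. One interpolation identity bounds the off-diagonal spectral measures of the dual operator in total variation. Their averages are the Fourier coefficients in $\theta$ of the spectral measure of $H_{\lambda v,\alpha,\theta}$, and so all phases are treated at once.
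\end{abstract}

\section{Introduction and the main results}

We consider the quasi-periodic Schr\"odinger operator on $\ell^2(\Z)$,
\begin{equation}\label{H}
(H_{\lambda v,\alpha,\theta}u)_n=u_{n+1}+u_{n-1}+\lambda v(\theta+n\alpha)u_n,
\end{equation}
with real analytic potential $v:\T=\R/\Z\to\R$, coupling $\lambda\in\R$, irrational frequency $\alpha$ and phase $\theta$. The choice $v(\theta)=2\cos2\pi\theta$ gives the almost Mathieu operator (AMO).

At $\lambda=0$ the spectrum is purely absolutely continuous, and the question is whether it stays so for $|\lambda|<\lambda_0$. An answer is called non-perturbative when $\lambda_0$ is uniform over the frequencies under consideration, and perturbative otherwise.

The arithmetic of $\alpha$ enters through
\begin{equation}\label{beta}
\beta=\beta(\alpha)=\limsup_{n\to\infty}\frac{\ln q_{n+1}}{q_n},
\end{equation}
where $q_n$ are the denominators of the continued fraction approximants of $\alpha$. The cases $\beta=0$ and $\beta>0$ are known as the sub-exponential and the exponential regime. Diophantine frequencies, those with $\ln q_{n+1}=O(\ln q_n)$, belong to the first.

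For Diophantine $\alpha$, Dinaburg and Sinai \cite{DS} found absolutely continuous spectrum by KAM methods. Eliasson's scheme \cite{E} shows that there is no other spectrum, for every phase. These results are perturbative.

Non-perturbative results for almost every phase are due to Jitomirskaya \cite{J} for the AMO, and to Bourgain and Jitomirskaya \cite{BJ} for general $v$. They prove localization for the dual model and apply Aubry duality \cite{GJLS}. Avila and Jitomirskaya \cite{AJ} reached every phase by making duality quantitative, and Avila \cite{A1} extended this to $\beta=0$. In \cite{A1} the non-reducible energies are covered by intervals, which are counted through the rotation number and measured through the growth of transfer matrices. This remains the usual route to all phases; see \cite{WY} for a recent instance.

Liu and Yuan \cite{LY} carried out that argument for $0<\beta<\infty$. Their input, developed in \cite{LY1,LY2}, consists of almost localization, reducibility, estimates for transfer matrices and rotation numbers, and H\"older continuity of the integrated density of states. In another direction, Avila proved almost reducibility of subcritical cocycles for all frequencies \cite{A2,A3}. Absolute continuity without arithmetic conditions is stated in \cite{A3}, while \cite{A2} leaves the spectral applications to a sequel. We do not treat that more general statement.

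Our purpose is to prove the theorem of \cite{LY} without any of these tools.

\begin{theorem}\label{main}
Let $\alpha$ be irrational with $0\le\beta(\alpha)<\infty$, and let $v$ be analytic in the strip $|\Im x|<h$, where $h>4\beta/\pi$. There is $\lambda_0=\lambda_0(v,\beta)>0$ such that, for $|\lambda|<\lambda_0$ and every $\theta$, the spectrum of $H_{\lambda v,\alpha,\theta}$ is purely absolutely continuous.
\end{theorem}

For $\beta>0$, taking $h=2\beta$ gives Theorem 1.1 of \cite{LY} with the absolute constant $C=2$.

The proof rests on two observations. First, Lagrange interpolation writes the constant $1$ as a combination of finite-volume determinants of the dual operator, with coefficients that do not depend on the energy. Integrating this identity against a spectral measure gives dynamical localization in expectation directly (Lemma \ref{decay}). Second, this estimate makes the Fourier series in $\theta$ of the spectral measure of \eqref{H} converge in total variation (Lemma \ref{fourier}). The energies excluded by classical duality therefore carry no mass at any phase, and there is no need to study them.

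Several ingredients are borrowed. Interpolation of the even determinant comes from \cite{J,AJ}. Cofactor bounds for the dual model go back to \cite{BJ}; we obtain ours by a Combes--Thomas conjugation \cite{CT}. Averaging a fractional power is the device of Aizenman and Molchanov \cite{AM}. Estimates like Lemma \ref{decay} were derived from almost localization by Jitomirskaya and Kr\"uger \cite{JK}, for the AMO with small $\beta$, and from reducibility by Ge, You and Zhou \cite{GYZ}, for Diophantine $\alpha$. The closest precedent we know for the second observation is the work of Kachkovskiy \cite{K} and Ge and Kachkovskiy \cite{GK} on ballistic transport, where such estimates control Fourier tails in the phase.

\section{Preliminaries}

We write $H_\theta=H_{\lambda v,\alpha,\theta}$ and $\ee(x)=e^{2\pi ix}$, so that $v(x)=\sum_k\hat v_k\ee(kx)$. The standard basis of $\ell^2(\Z)$ is $\{\delta_n\}$. We will use the identity
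\begin{equation}\label{cos}
|2\cos2\pi y-2\cos2\pi y'|=|1-\ee(y-y')|\,|1-\ee(y+y')|,\qquad y,y'\in\R.
\end{equation}

\subsection{The dual model}

The Aubry dual of \eqref{H} is the family of self-adjoint operators
\[
(\hat H_xu)_m=2\cos2\pi(x+m\alpha)\,u_m+\lambda\sum_{l\in\Z}\hat v_{m-l}u_l,\qquad x\in\T .
\]
They are also bounded on $\ell^1(\Z)$. For $u\in\ell^1(\Z)$ define a bounded sequence by
\[
(T_{x,\theta}u)_n=\sum_{k\in\Z}u_k\,\ee(k\theta)\,\ee(n(x+k\alpha)).
\]
Adding the values at $n+1$ and $n-1$ multiplies $u_k$ by $2\cos2\pi(x+k\alpha)$. Multiplying by $v(\theta+n\alpha)$ convolves $u$ with $\hat v$. Hence, with $H_\theta$ acting on bounded sequences,
\begin{equation}\label{dual}
H_\theta T_{x,\theta}u=T_{x,\theta}\hat H_xu,\qquad u\in\ell^1(\Z).
\end{equation}

\subsection{Spectral measures and the integrated density of states}

For Borel sets $S\subset\R$ put
\[
\mu_\theta(S)=(\chi_S(H_\theta)\delta_0)_0,\qquad \nu^x_{m,n}(S)=(\chi_S(\hat H_x)\delta_n)_m .
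\]
The integrated density of states is $N(E)=\int_\T\mu_\theta(-\infty,E]\,d\theta$.

For a complex measure $\nu$, let $|\nu|$ be its variation and $\|\nu\|=|\nu|(\R)$. The Cauchy--Schwarz inequality gives $|\nu^x_{m,n}(S)|^2\le\nu^x_{m,m}(S)\,\nu^x_{n,n}(S)$. Together with self-adjointness and translation covariance, this yields
\begin{equation}\label{basic}
\|\nu^x_{m,n}\|\le1,\qquad \nu^x_{m,0}\ll\nu^x_{0,0},\qquad |\nu^x_{m,n}|=|\nu^x_{n,m}|,\qquad \nu^x_{m+j,n+j}=\nu^{x+j\alpha}_{m,n}.
\end{equation}
By the spectral theorem, these measures solve the eigenvalue equation:
\begin{equation}\label{eig}
\sum_{l\in\Z}\hat H_x(m,l)\,d\nu^x_{l,n}(E)=E\,d\nu^x_{m,n}(E),
\end{equation}
where the series converges in total variation.

For continuous $f$, the operator $f(\hat H_x)$ is norm continuous in $x$. It follows that $\nu^x_{m,n}(S)$ and $\|\nu^x_{m,n}\|$ are Borel functions of $x$.

\section{Some known results}

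We need three classical facts, and we include their proofs. The first is a special case of subordinacy theory \cite{GP,S}. Let $\BB_\theta$ be the set of $E\in\R$ for which the solution of $H_\theta\phi=E\phi$ with $\phi_0=0$, $\phi_1=1$ is bounded. It is a Borel set, since each $\phi_n$ is a polynomial in $E$.

\begin{lemma}\label{bounded}
The restriction of $\mu_\theta$ to $\BB_\theta$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let $E\in\BB_\theta$, let $K=\sup_n|\phi_n|\ge1$, and let $L\ge1$ be an integer. Put $f_n=(1-n/L)\phi_n$ for $0\le n\le L$, and $f_n=0$ otherwise. Then $(H_\theta-E)f=\delta_0+r$, where $r$ is supported in $[0,L]$ and $|r_n|\le2K/L$. If $\Pi$ is the spectral projection of $H_\theta$ on $[E-1/L,E+1/L]$, then
\[
\|\Pi\delta_0\|\le\|f\|/L+\|r\|\le4K/\sqrt L .
\]
Thus $\mu_\theta[E-1/L,E+1/L]\le16K^2/L$ for all $L$. But the singular part of a finite positive measure $\mu$ is carried by the points $E$ where $\mu(E-t,E+t)/t\to\infty$ as $t\downarrow0$ \cite[Theorem 7.15]{R}. So the singular part of $\mu_\theta$ vanishes on $\BB_\theta$.
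\end{proof}

\begin{lemma}\label{upper}
For every $\eta>0$ there is $\varepsilon=\varepsilon(\eta)>0$ with the following property. For each irrational $\alpha$ there is $C$ such that
\[
\prod_{l\in\Lambda}\big(|2\cos2\pi(x+l\alpha)-E|+\varepsilon\big)\le Ce^{\eta|\Lambda|}
\]
for all finite intervals $\Lambda\subset\Z$, all $x\in\T$ and all $E\in[-2-\varepsilon,2+\varepsilon]$.
\end{lemma}

\begin{proof}
Let $g(y)=|1-\ee(y)|+\sqrt{2\varepsilon}$. As $\varepsilon\downarrow0$, the integral $\int_\T\ln g$ decreases to $\int_\T\ln|1-\ee(y)|\,dy=0$. Fix $\varepsilon$ with $\int_\T\ln g<\eta/2$. Averages of the continuous function $\ln g$ along an irrational rotation converge uniformly to its integral. Hence $\prod_{l\in\Lambda}g(y+l\alpha)\le C'e^{\eta|\Lambda|/2}$ for all $y$ and $\Lambda$.

Now choose $y'$ with $|E-2\cos2\pi y'|\le\varepsilon$. By \eqref{cos},
\[
|2\cos2\pi y-E|+\varepsilon\le g(y-y')\,g(y+y'),
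\]
and the lemma follows.
\end{proof}

The next lemma is our only small divisor estimate. The generating function argument is due to Hardy and Littlewood \cite{HL}.

\begin{lemma}\label{lower}
Let $\omega=\ee(\alpha)$ and $b>\beta(\alpha)$. There is $C$ such that, for every set $J$ of $n+1$ consecutive integers and every $j\in J$,
\[
\prod_{l\in J\setminus\{j\}}|\omega^j-\omega^l|^{-1}\le Ce^{bn}.
\]
\end{lemma}

\begin{proof}
For $q_i\le k<q_{i+1}$ we have $\dist(k\alpha,\Z)\ge\dist(q_i\alpha,\Z)\ge1/(2q_{i+1})$. So by \eqref{beta},
\[
F(z)=\exp\sum_{k\ge1}\frac{z^k}{k(1-\omega^k)}=\sum_{r\ge0}a_rz^r
\]
is holomorphic in $|z|<e^{-\beta}$, and hence $|a_r|\le C'e^{br}$. Also $F(\omega z)=(1-z)F(z)$. Comparing coefficients gives $a_r=\prod_{k=1}^r(1-\omega^k)^{-1}$. If $J=[j-r,j+s]$, the product in the lemma equals $|a_ra_s|$, and $r+s=n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

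Since $2\pi h>8\beta$, we can fix $\eta>0$ so that
\[
\gamma:=8\beta+24\eta<2\pi h .
\]
Then $V=\sum_k|\hat v_k|e^{\gamma|k|}$ is finite. Take $\varepsilon=\varepsilon(\eta)$ from Lemma \ref{upper} and set $\lambda_0=\varepsilon/(1+V)$. This number depends only on $v$ and $\beta$. From now on $|\lambda|<\lambda_0$, so that
\begin{equation}\label{small}
\sum_{k\in\Z}|\lambda\hat v_k|e^{\gamma|k|}\le\varepsilon .
\end{equation}
In particular, all our spectral measures are supported in $I=[-2-\varepsilon,2+\varepsilon]$. Below, constants $C$ depend only on $\alpha$ and $\eta$.

For a finite interval $\Lambda\subset\Z$, let $M_\Lambda(x,E)$ be the matrix of $\hat H_x-E$ restricted to $\Lambda\times\Lambda$, and let $P_\Lambda(x,E)$ be its determinant.

\begin{lemma}\label{box}
For all $x\in\T$, $m\in\Lambda$ and $n\in\Z$,
\[
\int|P_\Lambda(x,E)|\,d|\nu^x_{m,n}|(E)\le C|\Lambda|\,e^{\eta|\Lambda|-\gamma d},\qquad d=\dist(m,\Z\setminus\Lambda).
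\]
\end{lemma}

\begin{proof}
Write $M=M_\Lambda(x,E)$ with $E\in I$. Let $W$ be the diagonal matrix with entries $e^{\gamma|l-m|}$, $l\in\Lambda$. By \eqref{small}, row $l$ of $W^{-1}MW$ has $\ell^1$ norm at most
\[
\rho_l=|2\cos2\pi(x+l\alpha)-E|+\varepsilon\ge\varepsilon .
\]
A determinant is bounded by the product of the $\ell^1$ norms of its rows. So every cofactor of $W^{-1}MW$ is at most $\varepsilon^{-1}\prod_{l\in\Lambda}\rho_l$ in modulus. The adjugate matrix satisfies $\adj(W^{-1}MW)=W^{-1}(\adj M)W$, and Lemma \ref{upper} gives
\begin{equation}\label{cof}
|(\adj M)(m,a)|\le C\varepsilon^{-1}e^{\eta|\Lambda|-\gamma|m-a|},\qquad a\in\Lambda .
\end{equation}

For $a\in\Lambda$, equation \eqref{eig} reads
\[
\sum_{l\in\Lambda}M(a,l)\,d\nu^x_{l,n}(E)=-\sum_{l\notin\Lambda}\lambda\hat v_{a-l}\,d\nu^x_{l,n}(E).
\]
Multiply by $(\adj M)(m,a)$, which is a polynomial in $E$, and sum over $a$:
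\[
P_\Lambda(x,E)\,d\nu^x_{m,n}(E)=-\sum_{a\in\Lambda}\sum_{l\notin\Lambda}(\adj M)(m,a)\,\lambda\hat v_{a-l}\,d\nu^x_{l,n}(E).
\]
Take total variations, using \eqref{cof} and $\|\nu^x_{l,n}\|\le1$. For $l\notin\Lambda$ we have $|m-a|\ge d-|a-l|$. So by \eqref{small}, each $a\in\Lambda$ contributes at most $Ce^{\eta|\Lambda|-\gamma d}$.
\end{proof}

\begin{lemma}\label{decay}
For all $k\in\Z$ we have $\int_\T\|\nu^x_{k,0}\|\,dx\le Ce^{-\eta|k|}$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $\|\nu^x_{-k,0}\|=\|\nu^{x-k\alpha}_{k,0}\|\le1$, so we may assume $k\ge1$. Put
\[
\Lambda_j=[j-k,j+k],\qquad J=\{j\in\Z:\ -k/2-1<j\le3k/2+1\}.
\]
The set $J$ consists of $2k+2$ consecutive integers, each within $k/2+1$ of $0$ or of $k$. So for every $j\in J$, one of the points $0$, $k$ lies in $\Lambda_j$ at distance at least $k/2$ from $\Z\setminus\Lambda_j$. Since $|\nu^x_{0,k}|=|\nu^x_{k,0}|$, in either case Lemma \ref{box} gives
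\begin{equation}\label{each}
\int|P_{\Lambda_j}(x,E)|\,d|\nu^x_{k,0}|(E)\le Ck\,e^{(2\eta-\gamma/2)k},\qquad j\in J.
\end{equation}

The determinant $P_{\Lambda_0}(x,E)$ is a trigonometric polynomial of degree $2k+1$ in $x$, with top coefficient $\prod_{|l|\le k}\ee(l\alpha)=1$. It is even in $x$, because reversing the order of the indices turns $M_{\Lambda_0}(-x,E)$ into the transpose of $M_{\Lambda_0}(x,E)$. Hence there is a monic polynomial $Q_E$ of degree $2k+1$ with
\[
P_{\Lambda_j}(x,E)=P_{\Lambda_0}(x+j\alpha,E)=Q_E(t_j),\qquad t_j=2\cos2\pi(x+j\alpha).
\]
Assume $2x\notin\Z+\alpha\Z$. By \eqref{cos}, the $2k+2$ nodes $t_j$, $j\in J$, are distinct. Comparing leading coefficients in the Lagrange formula for $Q_E$, we obtain, for every $E$,
\begin{equation}\label{one}
1=\sum_{j\in J}c_j(x)\,P_{\Lambda_j}(x,E),\qquad c_j(x)=\prod_{l\in J\setminus\{j\}}(t_j-t_l)^{-1}.
\end{equation}

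To estimate $c_j$, put $w=\ee(-2x-j\alpha)$. By \eqref{cos}, $|t_j-t_l|=|\omega^j-\omega^l|\,|w-\omega^l|$. Moreover $|w-\omega^j|\le2$, and by partial fractions
\[
\prod_{l\in J}\frac1{w-\omega^l}=\sum_{l\in J}\frac1{w-\omega^l}\prod_{m\in J\setminus\{l\}}\frac1{\omega^l-\omega^m}.
\]
Two applications of Lemma \ref{lower}, with $b=\beta+\eta$ and $n=2k+1$, therefore give
\begin{equation}\label{weights}
|c_j(x)|\le Ce^{4(\beta+\eta)k}\sum_{l\in J}|1-\ee(2x+(j+l)\alpha)|^{-1}.
\end{equation}

Now integrate \eqref{one} against $|\nu^x_{k,0}|$ and use \eqref{each} and \eqref{weights}. Since $2\eta-\gamma/2+4(\beta+\eta)=-6\eta$, we get
\[
\|\nu^x_{k,0}\|\le Ck\,e^{-6\eta k}\sum_{j,l\in J}|1-\ee(2x+(j+l)\alpha)|^{-1}.
\]
The left side is at most $1$, so it is bounded by its own square root. The square root is subadditive, and thus
\[
\int_\T\|\nu^x_{k,0}\|\,dx\le Ck^{1/2}e^{-3\eta k}(2k+2)^2\int_\T|1-\ee(y)|^{-1/2}\,dy\le Ce^{-\eta k}.\qedhere
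\]
\end{proof}

\begin{lemma}\label{fourier}
For every $\theta\in\T$ and every Borel set $S\subset\R$,
\begin{equation}\label{series}
\mu_\theta(S)=\sum_{k\in\Z}\ee(k\theta)\int_\T\nu^x_{k,0}(S)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{decay}, the right side defines a finite complex measure on $I$. It is therefore enough to check that both sides give the same integral to each polynomial $p$.

By \eqref{dual}, $p(H_\theta)T_{x,\theta}\delta_0=T_{x,\theta}\,p(\hat H_x)\delta_0$. Since $(T_{x,\theta}\delta_0)_n=\ee(nx)$, evaluation at the site $0$ gives
\[
\sum_{n}p(H_\theta)(0,n)\,\ee(nx)=\sum_{k}\ee(k\theta)\int p\,d\nu^x_{k,0}.
\]
Integrate over $x\in\T$. The left side is a finite sum, and its integral is $p(H_\theta)(0,0)=\int p\,d\mu_\theta$. On the right, Lemma \ref{decay} allows termwise integration.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Fix any $\theta$. By Lemma \ref{decay}, almost every $x$ satisfies
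\[
\sum_k\|\nu^x_{k,0}\|<\infty\qquad\text{and}\qquad 2x\notin\Z+\alpha\Z .
\]
Fix such an $x$, and let $u_k(E)$ be the density of $\nu^x_{k,0}$ with respect to $\nu^x_{0,0}$. Then $\int\sum_k|u_k|\,d\nu^x_{0,0}<\infty$. In view of \eqref{eig}, for $\nu^x_{0,0}$-almost every $E$ the sequence $u=(u_k(E))_k$ satisfies
\[
u\in\ell^1(\Z),\qquad u_0=1,\qquad \hat H_xu=Eu .
\]
For such $E$, \eqref{dual} shows that $\psi=T_{x,\theta}u$ is a bounded solution of $H_\theta\psi=E\psi$. So is $\bar\psi$, since the equation is real.

Expand $|\psi_n|^2$ and $\psi_n^2$ as absolutely convergent double series. Their frequencies in $n$ are $(k-l)\alpha$ and $2x+(k+l)\alpha$ respectively, and the latter are never integers. Hence
\[
\lim_{L\to\infty}\frac1L\sum_{n=1}^L|\psi_n|^2=\sum_k|u_k|^2\ge1,\qquad \lim_{L\to\infty}\frac1L\sum_{n=1}^L\psi_n^2=0 .
\]
So $\psi\neq0$, and $\bar\psi$ is not a multiple of $\psi$. These two sequences span the space of solutions, and thus $E\in\BB_\theta$.

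We have shown that $\nu^x_{0,0}(\R\setminus\BB_\theta)=0$ for almost every $x$. By \eqref{basic}, the same holds for every $\nu^x_{k,0}$. Lemma \ref{fourier} now gives $\mu_\theta(\R\setminus\BB_\theta)=0$, and by Lemma \ref{bounded} the measure $\mu_\theta$ is absolutely continuous.

This holds for every $\theta$. The spectral measure of $H_\theta$ and $\delta_n$ is $\mu_{\theta+n\alpha}$, so every $\delta_n$ lies in the absolutely continuous subspace of $H_\theta$. That subspace is therefore all of $\ell^2(\Z)$.
\end{proof}

Finally, we recover the second theorem of \cite{LY}, together with regularity in the phase.

\begin{theorem}\label{ids}
Under the assumptions of Theorem \ref{main}, and for $|\lambda|<\lambda_0$, the integrated density of states $N$ is absolutely continuous. Moreover, $\theta\mapsto\mu_\theta$ is real analytic in the total variation norm.
\end{theorem}

\begin{proof}
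By Theorem \ref{main}, a Lebesgue null set is null for every $\mu_\theta$, and hence for their average $dN$. By Lemma \ref{decay}, the series \eqref{series} converges in total variation, locally uniformly in the strip $|\Im\theta|<\eta/2\pi$.
\end{proof}

\end{document}
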